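# A short proof of Walsh's extended Itô formula for symmetric Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walsh proved an Itô formula for $F(u(X))$, where $X$ is a symmetric Hunt process, $u$ is locally in its Dirichlet space, and $F$ is locally Lipschitz. We prove the full theorem by splitting one martingale into three pieces and applying $\mathrm{Id}+\Gamma$, where $\Gamma$ is Nakao's operator. The proof uses no time reversal, no locality theorem for $\Gamma$, and no passage to the limit in an Itô formula. The locality needed to define the terms of the formula follows from the same computation.

## 1. Known results and what is new

Nakao [N] and Chen, Fitzsimmons, Kuwae and Zhang [CFKZ] proved Itô formulas for $F(u(X))$ with $F\in C^2$. Walsh [W1, Lemma 1.1 and Theorem 1.2] reached locally Lipschitz $F$ by using an integral in the space variable, in the spirit of Bouleau and Yor [BY]. I know of no other proof of his theorem. His argument has three stages.

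1. He localizes $\Gamma$, using its time-reversal representation from [CFKZ] and a lemma that passes from almost every to quasi-every starting point.
2. He constructs the small-jump terms. He identifies their compensators by time reversal again, together with Fitzsimmons' theorem on even functionals [Fi].
3. He proves the formula for $F\in C^1$, approximates $F'$ in a three-part norm, and passes to the limit term by term.

Kuwae [K2] developed a calculus without time reversal, with Itô formulas for smoother $F$. Later extensions cover non-symmetric forms [W2] and semi-Dirichlet forms [CMS]. These works also localize zero-energy functionals by a separate argument. For example, [W2] uses a characterization of such functionals up to the exit time of a finely open set, and [CMS] uses the calculus of part processes.

**What is new here is the proof.** It rests on two observations.

* For an antisymmetric square-integrable jump kernel, $\mathrm{Id}+\Gamma$ turns the compensated sum of jumps into the plain sum, *on every path segment where that sum converges absolutely*. One remainder kernel can therefore absorb the large jumps, the killing and the localization error together.
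* In the resulting identity, every term but one is visibly independent of the local representative of $u$. The remaining term, which is Walsh's integral, must then be independent of it too.

Stage 1 thus disappears. The time reversal in stage 2 is replaced by the symmetry of the jump measure. Stage 3 is replaced by a monotone class argument for a martingale identity.

The three lemmas below have antecedents. Lemma 1 is the one-variable Lipschitz chain rule, with a proof in the spirit of Bouleau and Hirsch [BH, Chapter I]. Lemma 2 is a form of Kuwae's representation by sums of antisymmetric jumps [K2, §4]. The sets in Lemma 3 go back to [K1] and also appear in [W1], as does the diagonal choice of truncation levels. We prove all three lemmas from textbook facts.

## 2. Setting and textbook facts

Let $E$ be a locally compact separable metric space and $m$ a Radon measure with full support. Let $X$ be an $m$-symmetric Hunt process with regular Dirichlet form $(\mathcal E,\mathcal F)$, cemetery $\partial$ and lifetime $\zeta$. Put $\mathcal E_1=\mathcal E+(\cdot,\cdot)_{L^2(m)}$. Functions on $E$ vanish at $\partial$. "Almost surely" (a.s.) means $\mathbb P_x$-almost surely for quasi-every (q.e.) $x$.

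A *nest* is an increasing sequence of finely open Borel sets $G_k$ whose exit times $\tau_{G_k}$ increase to $\zeta$ a.s. We write $u\in\mathcal F_{\rm loc}$ if $u=v_k$ q.e. on $G_k$ for some nest and some $v_k\in\mathcal F$.

We always use quasi-continuous versions. As usual, we delete a Borel properly exceptional set, so that the countably many functions under discussion are Borel and finely continuous, and q.e. identities between them hold everywhere.

Let $\mathring{\mathcal M}$ be the Hilbert space of martingale additive functionals (AFs) of finite energy $e$. Let $\mathcal N_c$ be the space of continuous AFs of zero energy. For $Z\in\mathring{\mathcal M}$, the Revuz measure of $\langle Z\rangle$ is denoted by $\mu_{\langle Z\rangle}$.

Let $(N,H)$ be a Lévy system and $\nu$ the Revuz measure of $H$. Put
$$J(dx,dy)=\tfrac12N(x,dy)\,\nu(dx)\quad\text{on }E\times E_\partial .$$
A *kernel* is a Borel function $\varphi$ on $E\times E_\partial$ that vanishes on the diagonal. It is *antisymmetric* if $\varphi(x,y)=-\varphi(y,x)$ for $x,y\in E$. An example is $\delta v(x,y)=v(y)-v(x)$. Write $N\varphi(x)=\int\varphi(x,y)N(x,dy)$ and
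$$\Sigma_t(\varphi)=\sum_{0<s\le t,\ X_{s-}\in E}\varphi(X_{s-},X_s),\qquad C_t(\varphi)=\int_0^tN\varphi(X_s)\,dH_s .$$

We use the following facts from [FOT].

**Fact 1** (§§4.2–4.4). Almost surely, $X_{t-}\in E$ for $0<t<\zeta$. The path $v(X)$ is càdlàg with left limits $v(X_{t-})$, on $[0,\infty)$ if $v\in\mathcal F$ and on $[0,\zeta)$ if $v\in\mathcal F_{\rm loc}$. For $G$ finely open and Borel, and $g\in L^2(m)$ bounded, the function $x\mapsto\mathbb E_x\int_0^{\tau_G}e^{-t}g(X_t)\,dt$ is a quasi-continuous element of $\mathcal F$ that vanishes q.e. off $G$.

**Fact 2** (§§5.1, 5.3, A.3). The measure $J$ is symmetric on $E\times E$. For $\varphi\ge0$ and stopping times $T$, we have $\mathbb E_x\Sigma_T(\varphi)=\mathbb E_xC_T(\varphi)$. Both processes are a.s. finite if $\int\varphi\,dJ<\infty$, and a.s. zero if $\int\varphi\,dJ=0$. The map
$$\varphi\mapsto M^{[\varphi]}=\Sigma(\varphi)-C(\varphi),\qquad\varphi\in L^1(J)\cap L^2(J),$$
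extends to a linear isometry $L^2(J)\to\mathring{\mathcal M}$. Its range is orthogonal to the continuous elements.

**Fact 3** (Fukushima's decomposition, §§5.2–5.3). For $v\in\mathcal F$, we have $v(X)-v(X_0)=M^v+N^v$, where $M^v\in\mathring{\mathcal M}$ and $N^v\in\mathcal N_c$ are linear in $v$. Moreover $M^v=M^{v,c}+M^{[\delta v]}$ with $M^{v,c}$ continuous. With $M^{v,\kappa}=M^{[1_{\{y=\partial\}}\delta v]}$,
$$\mathcal E(w,v)=e(M^w,M^v+M^{v,\kappa}),\qquad e(M^v)\le\mathcal E(v,v)\le2e(M^v).\tag{1}$$

**Fact 4** (§§1.4, 5.6). For continuous $Z\in\mathring{\mathcal M}$ and bounded Borel $g$, the Itô integral $g*Z=\int_0^\cdot g(X_s)\,dZ_s$ lies in $\mathring{\mathcal M}$ and has energy $\frac12\int g^2d\mu_{\langle Z\rangle}$. Lipschitz functions vanishing at $0$ operate on $\mathcal F$, and the truncations $(-j)\vee w\wedge j$ converge to $w$ in $\mathcal F$. If $w\in\mathcal F$ is bounded and $F\in C^1$ with $F(0)=0$, then $M^{F(w),c}=F'(w)*M^{w,c}$.

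**Fact 5** (§§2.2, 5.4). Let $S_0$ be the class of positive measures of finite energy integral. For $\mu\in S_0$ we have $\mathcal F\subset L^1(\mu)$, and the potential $U_1\mu\in\mathcal F$ satisfies $\mathcal E_1(U_1\mu,v)=\int v\,d\mu$ for $v\in\mathcal F$. The positive continuous AF with Revuz measure $\mu$ is
$$\int_0^tU_1\mu(X_s)\,ds-N_t^{U_1\mu}.\tag{2}$$
If a finite measure $\mu$ charges no exceptional set, there are increasing closed sets $K_j$ with $1_{K_j}\mu\in S_0$ and $\mu(E\setminus\bigcup_jK_j)=0$.

**Nakao's operator** [N]. For $Z\in\mathring{\mathcal M}$, define $\gamma Z\in\mathcal F$ by the Riesz theorem, and then $\Gamma(Z)\in\mathcal N_c$, by
$$\mathcal E_1(\gamma Z,v)=e(Z,M^v+M^{v,\kappa})\quad(v\in\mathcal F),\qquad\Gamma_t(Z)=N_t^{\gamma Z}-\int_0^t\gamma Z(X_s)\,ds .$$
The operator $\Gamma$ is linear. We need its two basic properties.

* **(Γ1)** $M^v+\Gamma(M^v)=v(X)-v(X_0)$ for $v\in\mathcal F$.
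* **(Γ2)** If $\sum_ne(Z_n-Z)^{1/2}<\infty$, then a.s. $Z_n\to Z$ and $\Gamma(Z_n)\to\Gamma(Z)$ locally uniformly on $[0,\infty)$.

We recall why they hold. By (1), $\gamma M^v=v-R_1v$, where $R_1$ is the resolvent. Since $N^{R_1v}=\int_0^\cdot(R_1v-v)(X_s)\,ds$, this gives (Γ1).

For (Γ2), let $\lambda\in S_0$ be finite with bounded potential. By [FOT, Lemmas 5.1.1 and 5.1.9] and Doob's inequality, there is $c=c(\lambda,T)$ such that
$$\mathbb P_\lambda\Big(\sup_{t\le T}|v(X_t)|>\eta\Big)\le\frac c\eta\,\mathcal E_1(v,v)^{1/2},\qquad\mathbb P_\lambda\Big(\sup_{t\le T}|Z_t|>\eta\Big)\le\frac c\eta\,e(Z)^{1/2}.$$
Since $\gamma$ is bounded and $N^v=v(X)-v(X_0)-M^v$, the second bound also holds with $\Gamma_t(Z)$ on the left and a larger $c$. Now apply Borel–Cantelli, and recall that a set null for all such $\lambda$ is exceptional [FOT, Theorem 2.2.3].

## 3. The theorem

We treat Walsh's two cases together:
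$$\text{(I)}\quad u\in\mathcal F,\ \ \ell=\infty;\qquad\qquad\text{(II)}\quad u\in\mathcal F_{\rm loc},\ \ \ell=\zeta .$$
Put $Y=u(X)$. An AF on $[0,\ell)$ is *locally in* a class if it agrees with a member of that class on each $[0,T_k)$, for some stopping times $T_k\uparrow\ell$. In case (II), the $T_k$ must be the exit times of a nest.

Let $f$ be a locally bounded Borel function and $F(z)=\int_0^zf(a)\,da$. These are exactly the functions $F$ of [W1], and $f$ is an arbitrary locally bounded Borel version of $F'$. Call $w\in\mathcal F$ *admissible* if $w$ or $f$ is bounded, and put
$$\rho_w=\inf\{t>0:w(X_t)\ne Y_t\}\wedge\ell .$$
As usual, $\int_0^\cdot f(Y_s)\,dM^{u,c}_s$ is the process that equals $f(w)*M^{w,c}$ on $[0,\rho_w)$ for each admissible $w$. We check that this is consistent after Lemma 1.

**Theorem** (Walsh). *There is a sequence $\varepsilon_n\downarrow0$, depending only on $u$, such that the following hold for every locally bounded Borel $f$.*

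**(a) Small jumps.** *The processes*
$$A^{(n)}_t=\int_0^t\int_{\{y\in E:\ \varepsilon_n<|u(y)-Y_s|<1\}}\big(F(u(y))-F(Y_s)\big)\,N(X_s,dy)\,dH_s,$$
$$M^{(n)}_t=\sum_{s\le t,\ s<\zeta}\big(F(Y_s)-F(Y_{s-})\big)1_{\{\varepsilon_n<|\Delta Y_s|<1\}}-A^{(n)}_t$$
*are well defined and converge a.s., locally uniformly on $[0,\ell)$, to AFs $A$ and $M^d$. The process $A$ is locally in $\mathcal N_c$, and $M^d$ is a local martingale that is locally in $\mathring{\mathcal M}$.*

**(b) The space integral.** *There is a unique AF $I(f)$ on $[0,\ell)$ such that, for each admissible $w$, a.s.*
$$I_t(f)=\Gamma_t\big(f(w)*M^{w,c}\big)\qquad(t<\rho_w).\tag{3}$$
*It is locally in $\mathcal N_c$. With $\Gamma^a=I(1_{(-\infty,a]})$, we have $I(f)=\int f(z)\,d_z\Gamma^z$ in the sense recalled below.*

**(c) The formula.** *Almost surely, for all $t<\ell$,*
$$F(Y_t)=F(Y_0)+\Big[M^d_t+\int_0^tf(Y_s)\,dM_s^{u,c}\Big]+\Big[\int_{\mathbb R}f(z)\,d_z\Gamma^z_t+A_t\Big]+V_t,$$
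*where*
$$V_t=\sum_{s\le t,\ s<\zeta}\big(F(Y_s)-F(Y_{s-})\big)1_{\{|\Delta Y_s|\ge1\}}-F(u(X_{\zeta-}))1_{\{t\ge\zeta\}} .$$
*The first bracket is a local martingale AF that is locally in $\mathring{\mathcal M}$. The second is an AF that is locally in $\mathcal N_c$. The process $V$ has bounded variation on compact subsets of $[0,\ell)$.*

By (3), $\Gamma^a$ is Walsh's process: take $w=u$ in case (I), and local representatives of $u$ in case (II). His integral is defined as follows. Fix bounded $w_k\in\mathcal F$ with $\sup_k\rho_{w_k}=\ell$ a.s., and put
$$\|f\|_k^2=\int f(w_k)^2\,d\mu_{\langle M^{w_k,c}\rangle}.$$
For step functions, set
$$\int\sum_ic_i1_{(z_i,z_{i+1}]}(z)\,d_z\Gamma^z=\sum_ic_i\,(\Gamma^{z_{i+1}}-\Gamma^{z_i}).\tag{4}$$
The integral is the unique extension of (4) with the following continuity property: if $\|f_j-f\|_k\to0$ for every $k$, then along a subsequence the integrals converge a.s., locally uniformly on $[0,\ell)$. We prove the existence and uniqueness of this extension as part of (b).

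## 4. Three lemmas

**Lemma 1** (chain rule). *If $w$ is admissible, then $F(w)\in\mathcal F$ and*
$$M^{F(w)}=f(w)*M^{w,c}+M^{[\delta(F\circ w)]}.\tag{5}$$

*Proof.* If $|w|\le c$, we may replace $f$ by $f1_{[-c,c]}$. So assume that $f$ is bounded. Then $F$ is Lipschitz and $F(w)\in\mathcal F$.

Suppose first that $f\in C_c(\mathbb R)$, and let $w^j=(-j)\vee w\wedge j$. For large $j$ we have $F(w^j)=F(w)$ and $f(w^j)=f(w)$. Fact 4 gives $M^{F(w),c}=f(w)*M^{w^j,c}$, and letting $j\to\infty$ gives (5).

Next suppose that (5) holds for functions $f_j$, with $|f_j|\le c$ and $f_j\to f$ pointwise. Their primitives satisfy
$$F_j\to F,\qquad|F_j(w)|\le c|w|,\qquad|\delta(F_j\circ w)|\le c|\delta w|.$$
By dominated convergence, $F_j(w)\to F(w)$ in $L^2(m)$, and the right sides of (5) converge in $\mathring{\mathcal M}$ to the right side for $f$. By (1), $F_j(w)$ is then Cauchy in $\mathcal F$. Its limit is $F(w)$, so $M^{F_j(w)}\to M^{F(w)}$ and (5) holds for $f$.

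The functional monotone class theorem now gives (5) for all bounded Borel $f$. ∎

Taking $f=1_{\{0\}}$, so that $F=0$, gives $1_{\{v=0\}}*M^{v,c}=0$ for all $v\in\mathcal F$. For $v=w-w'$, this shows that $M^{w,c}=M^{w',c}$ up to time $\rho_w\wedge\rho_{w'}$. Hence $\int_0^\cdot f(Y_s)\,dM_s^{u,c}$ is consistently defined.

**Lemma 2** (sums of jumps). *Let $\varphi\in L^2(J)$ be antisymmetric. Then a.s.*
$$M^{[\varphi]}_t+\Gamma_t(M^{[\varphi]})=\Sigma_t(\varphi)\quad\text{for every $t$ such that }\Sigma_t(|\varphi|)<\infty .\tag{6}$$

*Proof.* Suppose first that the measures $\mu^\pm=N(\varphi^\pm)\,\nu$ are finite and belong to $S_0$. For $v\in\mathcal F$,
$$
\begin{aligned}
e(M^{[\varphi]},M^v+M^{v,\kappa})
&=\int_{E\times E}\big(v(y)-v(x)\big)\varphi\,dJ-2\int_{E\times\{\partial\}}v(x)\,\varphi\,dJ\\
&=-2\int_{E\times E_\partial}v(x)\,\varphi\,dJ=\int v\,d(\mu^--\mu^+).
\end{aligned}
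$$
In the second equality we exchanged $x$ and $y$ in the term containing $v(y)$. This is legitimate because $v\in L^1(\mu^\pm)$. Hence $\gamma M^{[\varphi]}=U_1\mu^--U_1\mu^+$. Since $C(\varphi^\pm)$ has Revuz measure $\mu^\pm$, formula (2) gives $\Gamma(M^{[\varphi]})=C(\varphi)$. This is (6).

In general, apply Fact 5 to the finite measure $\mu=N(\varphi^2)\,\nu$, and put
$$B_j=\{|\varphi|>1/j\}\cap\big(K_j\times(K_j\cup\{\partial\})\big),\qquad\varphi_j=\varphi1_{B_j}.$$
Each $\varphi_j$ is antisymmetric and $N(|\varphi_j|)\,\nu\le j1_{K_j}\mu$. So (6) holds for $\varphi_j$, for all $t$.

The sets $B_j$ increase. Since $\mu(E\setminus\bigcup_jK_j)=0$ and $\varphi^2J$ is symmetric on $E\times E$, we have $\varphi=0$ $J$-a.e. off $\bigcup_jB_j$. Thus $\varphi_j\to\varphi$ in $L^2(J)$. By (Γ2), the left sides of (6) converge along a subsequence, a.s. for all $t$.

By Fact 2, jumps outside $\bigcup_jB_j$ a.s. contribute nothing to $\Sigma(|\varphi|)$. Dominated convergence therefore gives $\Sigma_t(\varphi_j)\to\Sigma_t(\varphi)$ whenever $\Sigma_t(|\varphi|)<\infty$. ∎

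**Lemma 3** (localizing sets). *There are increasing finely open Borel sets $D_k$ and bounded $u_k\in\mathcal F$ such that $u=u_k$ and $|u|<k$ on $D_k$, and*
$$T_k:=\inf\{t>0:X_t\in E\setminus D_k\}\wedge\ell\ \uparrow\ \ell\ \text{ a.s.},\qquad\int_{D_k\times E}\big(1\wedge|\delta u|\big)^2\,dJ<\infty .$$

*Proof.* The path $Y$ is bounded on compact subsets of $[0,\ell)$. In case (I) we can therefore take $D_k=\{|u|<k\}$ and $u_k=(-k)\vee u\wedge k$.

In case (II), let $u=v_k$ on a nest $(G_k)$, with $v_k\in\mathcal F$. Choose a Borel $g\in L^2(m)$ with $0<g\le1$ on $E$. Put $u_k=(-k)\vee v_k\wedge k$ and
$$h_k(x)=\mathbb E_x\int_0^{\tau_{G_k}}e^{-t}g(X_t)\,dt,\qquad D_k=G_k\cap\{|u|<k\}\cap\{h_k>1/k\}.$$
On $D_k\times E$ we have
$$1\wedge|\delta u|\le|\delta v_k|+k|\delta h_k|.$$
Indeed, $\delta u=\delta v_k$ if $y\in G_k$, and $h_k(y)=0$ otherwise. The right side lies in $L^2(J)$, which gives the integral bound.

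It remains to show that the exit times $\sigma_k$ of the increasing sets $\{h_k>1/k\}$ tend to $\zeta$. By the strong Markov property and the right continuity of $h_k(X)$,
$$\mathbb E_x\int_0^\infty1_{\{\sigma_k<t<\tau_{G_k}\}}e^{-t}g(X_t)\,dt=\mathbb E_x\big[e^{-\sigma_k}h_k(X_{\sigma_k});\ \sigma_k<\tau_{G_k}\big]\le\frac1k .$$
Since $g>0$ on $E$, Fatou's lemma gives $\lim_k\sigma_k=\zeta$ a.s. ∎

Note that $\rho_{u_k}\ge T_k$. In case (II), $(D_k)$ is a nest with exit times $T_k$.

## 5. Proof of the theorem

**Step 1: small jumps.** Let
$$W_k=\{(x,y)\in E\times E:\ |\delta u(x,y)|<1,\ \text{and } x\in D_k\text{ or }y\in D_k\}.$$
These sets are symmetric and increasing. By Lemma 3 and the symmetry of $J$, we have $\int_{W_k}(\delta u)^2dJ<\infty$. Choose $\varepsilon_n\downarrow0$ such that
$$\int_{W_n\cap\{|\delta u|\le\varepsilon_n\}}(\delta u)^2\,dJ\le4^{-n}.$$
This choice does not involve $f$.

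Now fix $f$ and define the antisymmetric kernels
$$\varphi_k=\delta(F\circ u)\,1_{W_k},\qquad\varphi_{k,n}=\varphi_k\,1_{\{|\delta u|>\varepsilon_n\}}.$$
On $W_k$, both $|u(x)|$ and $|u(y)|$ are less than $k+1$. So $|\varphi_k|\le L_k|\delta u|1_{W_k}$, where $L_k=\sup_{|z|\le k+1}|f(z)|$. It follows that $\varphi_k\in L^2(J)$, that $\varphi_{k,n}\in L^1(J)\cap L^2(J)$, and that
$$\|\varphi_k-\varphi_{k,n}\|_{L^2(J)}\le L_k2^{-n}\qquad(n\ge k).\tag{7}$$

The process avoids $E\setminus D_k$ during $(0,T_k)$, and $H$ is continuous. By the Lévy system formula at time $T_k$, a.s. no jump in $(0,T_k]$ starts from $E\setminus D_k$. So the condition "$x\in D_k$ or $y\in D_k$" has no effect on $\Sigma$ or $C$ up to and including time $T_k$. For finite $t\le T_k$ we obtain
$$M^{(n)}_t=M_t^{[\varphi_{k,n}]},\qquad A^{(n)}_t=C_t(\varphi_{k,n})=\Gamma_t(M^{[\varphi_{k,n}]}),$$
where the last equality is Lemma 2. By (7) and (Γ2), both sequences converge a.s., uniformly on bounded parts of $[0,T_k]$. Their limits are
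$$M^d_t=M_t^{[\varphi_k]},\qquad A_t=\Gamma_t(M^{[\varphi_k]}).\tag{8}$$
Since $T_k\uparrow\ell$, this proves the convergence in (a).

**Step 2: the formula and locality together.** Let $w$ be admissible. The kernel $\psi=\delta(F\circ w)-\varphi_k$ is antisymmetric and lies in $L^2(J)$. Lemma 1 gives
$$M^{F(w)}=f(w)*M^{w,c}+M^{[\varphi_k]}+M^{[\psi]}.\tag{9}$$

Let $t<T_k\wedge\rho_w$. The paths $w(X)$ and $Y$ agree on $[0,t]$, and so do their left limits. Hence, for $0<s\le t$ with $s<\zeta$,
$$\psi(X_{s-},X_s)=\big(F(Y_s)-F(Y_{s-})\big)1_{\{|\Delta Y_s|\ge1\}}.$$
If $\zeta\le t$, the time $s=\zeta$ contributes $-F(u(X_{\zeta-}))$ to $\Sigma_t(\psi)$; this is zero when $X_{\zeta-}=\partial$. Thus $\Sigma_t(\psi)=V_t$. The sum has finitely many nonzero terms because $Y$ is càdlàg.

Apply $\mathrm{Id}+\Gamma$ to (9). Use (Γ1) on the left, (8) for $\varphi_k$, and Lemma 2 for $\psi$. We get, a.s. for all $t<T_k\wedge\rho_w$,
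$$F(Y_t)-F(Y_0)=\int_0^tf(Y_s)\,dM_s^{u,c}+\Gamma_t\big(f(w)*M^{w,c}\big)+M^d_t+A_t+V_t.\tag{10}$$
No term depends on $k$, so (10) holds for all $t<\rho_w$.

Apart from the $\Gamma$-term, no term in (10) depends on $w$. Hence the processes $\Gamma(f(w)*M^{w,c})$ agree on the overlaps of the intervals $[0,\rho_w)$. The intervals $[0,\rho_{u_k})$ cover $[0,\ell)$, so (3) defines a unique process $I(f)$. Equation (10) is now the formula in (c), with $I(f)$ in place of the space integral.

**Step 3: the classes of the terms.** On $[0,T_k)$, the four processes
$$M^d,\qquad\int_0^\cdot f(Y_s)\,dM_s^{u,c},\qquad A,\qquad I(f)$$
agree respectively with
$$M^{[\varphi_k]},\qquad f(u_k)*M^{u_k,c},\qquad\Gamma(M^{[\varphi_k]}),\qquad\Gamma\big(f(u_k)*M^{u_k,c}\big).$$
They are therefore locally uniform limits of AFs on $[0,\ell)$, and so are AFs there. The first two are locally in $\mathring{\mathcal M}$ and the last two are locally in $\mathcal N_c$.

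For the first two, the agreement extends to time $T_k$, by (8) and by continuity respectively. Stopped at $T_k$, they are square-integrable martingales. Finally, $V$ is a finite sum on each compact subset of $[0,\ell)$.

**Step 4: $I(f)$ is Walsh's integral.** By (3), $I(f)$ is linear in $f$, so it satisfies (4). Suppose that $\|f_j-f\|_k\to0$ for every $k$. Pass to a subsequence with $\|f_j-f\|_k\le2^{-j}$ for $k\le j$. Since
$$e\big((f_j-f)(w_k)*M^{w_k,c}\big)=\tfrac12\|f_j-f\|_k^2,$$
(Γ2) and (3) give $I(f_j)\to I(f)$ a.s., locally uniformly on each $[0,\rho_{w_k})$, and hence on $[0,\ell)$. So $I$ is an extension of (4) with the required continuity property.

Each $\|\cdot\|_k$ is the $L^2$ norm of a finite Borel measure on $\mathbb R$. Step functions are dense in $L^2$ of any finite sum of these measures. Every locally bounded $f$ is thus a limit of step functions in all the seminorms at once, and the extension is unique. This completes the proof of (a), (b) and (c). ∎
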